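\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TO}{T_{an}(\OO\text{-}{\exp})}
\newcommand{\TOL}{T_{an^*}(\OO\text{-}{\exp},\log)}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\title{Restricted analytic valued fields:\\ from partial to total exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'Angel and Caicedo proved that the theory of restricted analytic fields with an exponential on a proper convex subring is model complete, complete and weakly o-minimal, and that it eliminates quantifiers in a natural language. We give a short proof of this theorem. An elementary back-and-forth argument makes the exponential total in an elementary extension, and does so compatibly for a model and a submodel. The theorem then follows from the classical results on fields with total exponentiation.
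\end{abstract}

\noindent\textbf{Keywords:} Partial exponential, left exponential, $T$-convexity, model completeness, quantifier elimination

\noindent\textbf{MSC Classification:} 03C10, 03C64, 12J25, 12L12

\section{Introduction}

The theory $T_{an}$ of the real field with restricted analytic functions has models, such as the Hahn field $\R((t^{\Q}))$, which carry no total exponential (see \cite{KKS}). Yet every model has an exponential on its ring of finite elements, and larger convex subrings may have one too. This led \'Angel and Caicedo \cite{AC} to introduce the theory $\TO$ of models of $T_{an}$ with an exponential on a proper convex subring $\OO$. Our purpose is to give a simpler proof of their main result:

\medskip
\emph{$\TO$ is a model complete, complete and weakly o-minimal theory. It eliminates quantifiers once symbols are added for the partial logarithm, the multiplicative inverse and the $n$-th roots.}
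\medskip

The proof in \cite{AC} adapts to partial exponentials the embedding argument of van den Dries, Macintyre and Marker \cite{DMM}. It works with two valuations at once, computes the value groups of three kinds of extensions, and compares cuts along an infinite sequence of iterated logarithms. As a consequence of the theorem, it is shown there that every model embeds in one whose exponential extends to the whole field. A related quantifier elimination, for a language with sections of the residue field and of the value group, was obtained by Yin \cite{Yin}, also by valuation theory.

We go in the opposite direction and construct the total exponential first, using only compactness and a few inequalities in an ordered field. This lets us apply the theorem of \cite{DMM} as it stands, together with the theorem of van den Dries and Lewenberg \cite{DL} on convex subrings. Both are among the preliminaries of \cite{AC}. They do not suffice by themselves, since a model of $\TO$ need not have a total exponential, and since neither model completeness nor quantifier elimination passes to reducts. The first obstacle is removed by our construction. The second is removed by the fact that the construction can be resumed in any larger model, so that a total exponential chosen for a submodel extends to one for the model. No computation of value groups or residue fields is needed, and no result of \cite{AC} is used.

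Two ingredients come from earlier work. The splitting of an exponential into its restriction to a valuation ring and a \emph{left exponential}, defined on a group complement, is due to S.~Kuhlmann \cite{Kuh95,Kuh00}. A back-and-forth between ordered groups that maintains a growth condition was used by Je\v{r}\'abek \cite[Section 6]{Jer} to build exponentials on fields associated with countable models of bounded arithmetic. Lemma~\ref{step} is an argument of the same kind, although the exponentials in \cite{Jer} are not required to extend the given partial one.

Section 2 contains the definitions and the results quoted from the literature. In Section 3 we construct total exponentials. Model completeness is deduced in Section 4, and the remaining assertions in Section 5, where we also recover the prime model. The general model theory we use can be found in \cite{Hod}.

\section{Preliminaries}

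Subrings contain $1$, and $m,n$ denote natural numbers. We write $\subseteq$ for substructure and $\preceq$ for elementary substructure.

\subsection{The theories $T_{an}$ and $\TO$}

Let $\R_{an}$ be the ordered field of real numbers with, for each real power series converging on a neighbourhood of a cube $[-1,1]^n$, the function given by the series on the cube and by $0$ elsewhere. Its language is $L_{an}$ and its complete theory is $T_{an}$. The symbol $\mathbf e$ stands for the restriction of $e^x$ to $[-1,1]$. The theory $T_{an}$ is o-minimal \cite{vdD}. Its extension by definitions $T_{an^*}$, with symbols for $x^{-1}$ and the roots $\sqrt[n]{x}$ of nonnegative elements (set to $0$ where undefined), has a universal axiomatization \cite[Section 2]{DMM}.

\begin{definition}[\cite{AC}]\label{theory}
Let $L_+=L_{an}\cup\{\OO,\exp\}$. A model of the $L_+$-theory $\TO$ consists of a model $K$ of $T_{an}$, a convex subring $\OO\neq K$, and a map $\exp:\OO\to\OO$, extended by $0$ outside $\OO$, such that for $x,y\in\OO$:
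\begin{enumerate}
\item[E1.] $\exp(x+y)=\exp x\cdot\exp y$;
\item[E2.] $|x|\le 1$ implies $\exp x=\mathbf e(x)$;
\item[E3.] $x>n^2$ implies $\exp x>x^n$, for each $n\ge0$;
\item[E4.] $y>1$ implies $y\in\exp(\OO)$.
\end{enumerate}
\end{definition}

We denote such a model simply by $K$, and write $U$ for the group of positive units of $\OO$. By E1 and E2, $\exp$ is a homomorphism from the divisible group $\OO$ into $U$. It is strictly increasing by E3 with $n=0$, and onto $U$ by E4. These remarks do not use $\OO\ne K$. Let $\log:U\to\OO$ be its inverse, extended by $0$ outside $U$. The extension by definitions of $\TO$ with $\log$, $x^{-1}$ and the roots is denoted $\TOL$.

We write $x>\OO$ for the quantifier-free condition $x>0\wedge x\notin\OO$. By convexity, it says that $x$ exceeds every element of $\OO$. If $x>\OO$, then $qx>\OO$ and $x^q>\OO$ for every rational $q>0$.

\subsection{Total exponentiation and the theory $T_{convex}$}

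We reserve the symbols $\Exp$ and $\Log$ for a total exponential and its inverse, with $\Log x=0$ for $x\le0$. Let $T_e$ be the complete theory of $\R_{an}$ expanded by the real exponential and logarithm.

\begin{proposition}[{\cite[Sections 4 and 5]{DMM}}]\label{dmm}
$T_e$ is o-minimal, has quantifier elimination and has a universal axiomatization. Its models are the structures $(K,\Exp,\Log)$ in which $K\models T_{an}$ and $\Exp$ is an increasing isomorphism from $(K,+)$ onto $(K^{>0},\cdot)$, with inverse $\Log$, that satisfies \textup{E2} and \textup{E3} for all $x\in K$.
\end{proposition}

Let $T$ be a complete o-minimal theory of expansions of real closed fields. A convex subring of a model $K$ of $T$ is \emph{$T$-convex} if it is closed under all continuous $0$-definable functions $K\to K$. The theory of models of $T$ with a predicate for a proper $T$-convex subring is called $T_{convex}$.

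\begin{proposition}[{\cite[3.10, 3.13 and 3.14]{DL}}]\label{dl}
If $T$ has quantifier elimination and a universal axiomatization, then $T_{convex}$ has quantifier elimination and is complete. It is also weakly o-minimal: each definable subset of a model is a finite union of convex sets.
\end{proposition}

This applies to $T_e$, whose $T_e$-convex subrings are recognized by the following well-known remark.

\begin{lemma}\label{convex}
In a model of $T_e$, a convex subring closed under $\Exp$ is $T_e$-convex.
\end{lemma}

\begin{proof}
Every function $\R\to\R$ definable in $(\R_{an},e^x)$ is bounded near $+\infty$ by some iterate $\Exp_m$ of the exponential \cite[Proposition 9.2]{DM}. Hence a continuous $0$-definable function $g$ satisfies $\forall x\,\bigl(|g(x)|\le m+\Exp_m|x|\bigr)$ for some $m$, first in $\R$ and then in every model of $T_e$.
\end{proof}

\section{Left exponentials in models of $\TO$}

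In this section $K$ is a model of $\TO$. We adapt the notion of left exponential from \cite{Kuh95,Kuh00}, making growth part of the definition.

\begin{definition}\label{left}
A \emph{partial left exponential} of $K$ is a group homomorphism $f:A\to K^{>0}$, defined on a $\Q$-linear subspace $A$ of $K$, such that
\[
f(a)>a>\OO\quad\text{for every positive }a\in A.
\]
It is a \emph{left exponential} if moreover $K=A+\OO$ and $K^{>0}=f(A)\,U$.
\end{definition}

The trivial map on $A=\{0\}$ is a partial left exponential. Since the displayed condition is quantifier-free, \emph{a partial left exponential of $K$ is also one of every model $K'\supseteq K$}, whether or not the extension is elementary. Note also that
\begin{equation}\label{growth}
f(a)>a^n\quad\text{for every positive $a\in A$ and every $n$},
\end{equation}
because $f(a)=f\bigl(\frac a{n+1}\bigr)^{n+1}>\bigl(\frac a{n+1}\bigr)^{n+1}$ and $a>(n+1)^{n+1}$.

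The next lemma is the main step of the proof.

\begin{lemma}\label{step}
Let $f:A\to K^{>0}$ be a partial left exponential of $K$.
\begin{enumerate}
\item[\textup{(i)}] If $x\in K\setminus(A+\OO)$, then in some elementary extension of $K$ the map $f$ extends to a partial left exponential with $x$ in its domain.
\item[\textup{(ii)}] If $y\in K^{>0}\setminus f(A)U$, the same holds with $y$ in the image.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in A$ and $n\ge1$, let $C_{a,n}(x,y)$ be the formula, with parameters $a$ and $f(a)$, which says that $y>0$ and
\[
\Bigl(x-a>\OO\ \text{ and }\ \frac{y}{f(a)}>(x-a)^n\Bigr)
\quad\text{or}\quad
\Bigl(a-x>\OO\ \text{ and }\ \frac{f(a)}{y}>(a-x)^n\Bigr).
\]
Suppose that a pair $(x,y)$ in an elementary extension satisfies all these formulas. Then $x\notin A$, and $f'(a+qx)=f(a)y^q$ defines a homomorphism on $A\oplus\Q x$. The formulas say that $|x-a|>\OO$ and $f'(|x-a|)>|x-a|^n$. A positive element of $A\oplus\Q x$ outside $A$ has the form $z=q|x-a|$ with $a\in A$ and $q\in\Q^{>0}$. Taking $nq\ge2$, we get
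\[
f'(z)>|x-a|^{nq}\ge|x-a|^2>z>\OO .
\]
So $f'$ is a partial left exponential extending $f$, with $f'(x)=y$.

Now $C_{a,n+1}$ implies $C_{a,n}$. By compactness, it is therefore enough to fix $n\ge 1$ and a finite nonempty $S\subseteq A$, and to find the missing coordinate in $K$ so that $C_{a,n}(x,y)$ holds for all $a\in S$.

\smallskip
(i) Here $x$ is given, and $|x-a|>\OO$ for all $a\in A$. We need $y>0$ with
\[
y>f(a)(x-a)^n\quad(a\in S,\ a<x),\qquad
y<\frac{f(b)}{(b-x)^n}\quad(b\in S,\ b>x).
\]
These finitely many bounds are positive. Each lower bound is less than each upper bound, since for $a<x<b$ we have by \eqref{growth}
\[
(x-a)^n(b-x)^n<(b-a)^{2n}<f(b-a)=f(b)/f(a).
\]
Hence $y$ exists.

\smallskip
(ii) Here $y$ is given. Choose $c\in S$ minimizing $\max\{y/f(c),\,f(c)/y\}$. The substitutions
\[
(a,x,y)\mapsto(a-c,\ x-c,\ y/f(c))\qquad\text{and}\qquad(a,x,y)\mapsto(-a,\ -x,\ 1/y)
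\]
preserve the truth value of $C_{a,n}(x,y)$, the hypothesis on $y$, and the quantity $\max\{y/f(a),f(a)/y\}$. So we may assume that $c=0$ and $y\ge1$. As $y\notin U$, this gives $y>\OO$. For positive $a\in S$ we have $y/f(a)<y$, so the choice of $c$ forces $f(a)/y\ge y$, that is, $y\le f(a)^{1/2}$.

Let $x$ be half the least of the elements $y^{1/n}$ and $|a|$, for $a\in S\setminus\{0\}$. Then $x>\OO$ and $x^n<y$, so $C_{0,n}(x,y)$ holds. If $a\in S$ is negative, then $\OO<x-a<a^2$, and by \eqref{growth}
\[
(x-a)^n<a^{2n}<f(-a)<y/f(a).
\]
If $a\in S$ is positive, then $\OO<a/2\le a-x<a$, and by \eqref{growth}
\[
(a-x)^n<a^n<f(a)^{1/2}\le f(a)/y.
\]
Thus $C_{a,n}(x,y)$ holds for all $a\in S$.
\end{proof}

\begin{proposition}\label{full}
Every partial left exponential $f$ of $K$ extends to a left exponential of an elementary extension of $K$.
\end{proposition}

\begin{proof}
Well-order $K$ and apply the two parts of Lemma~\ref{step} to its elements in turn, whenever their hypotheses hold for the model and the map built so far. At limit stages take unions, which preserves both elementarity and the condition in Definition~\ref{left}. This gives $K_1\succeq K$ and a partial left exponential $f_1:A_1\to K_1^{>0}$ extending $f$, with $K\subseteq A_1+\OO_1$ and $K^{>0}\subseteq f_1(A_1)U_1$. Obtain $(K_2,f_2)$ from $(K_1,f_1)$ in the same way, and so on. Then $\bigcup_n f_n$ is a left exponential of $\bigcup_nK_n$.
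\end{proof}

\begin{lemma}\label{total}
Let $f:A\to K^{>0}$ be a left exponential of $K$, and put
\[
\Exp_f(a+u)=f(a)\exp u\qquad(a\in A,\ u\in\OO).
\]
Then $\Exp_f$ is a bijection $K\to K^{>0}$ that agrees with $\exp$ on $\OO$. With $\Log_f$ its inverse, $K_f=(K,\Exp_f,\Log_f,\OO)$ is a model of $(T_e)_{convex}$.
\end{lemma}

\begin{proof}
Since $K=A\oplus\OO$ and $K^{>0}=f(A)U$, the map $\Exp_f$ is a well-defined homomorphism from $K$ onto $K^{>0}$. It agrees with $\exp$ on $\OO$, so it satisfies E2, and it satisfies E3 on $\OO$. If $z=a+u>\OO$, then $a>\OO$, hence $z<a^2$ and $\exp u>1/a$. By \eqref{growth},
\[
\Exp_f z>a^{2n+1}/a\ge z^n\quad\text{for all }n\ge0.
\]
So E3 holds on all of $K$, and its case $n=0$ shows that $\Exp_f$ is strictly increasing. Now apply Proposition~\ref{dmm} and Lemma~\ref{convex}.
\end{proof}

The function $\exp$ equals $\Exp_f$ on $\OO$ and $0$ elsewhere. Hence every $L_+$-formula about $K$ translates into a formula about $K_f$, and the translation does not depend on $K$ or $f$. We use this below without further comment.

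\section{Model completeness}

\begin{theorem}\label{mc}
The theory $\TO$ is model complete.
\end{theorem}

\begin{proof}
Let $E\subseteq K$ be models. By Proposition~\ref{full}, applied to the trivial map, some $E^*\succeq E$ has a left exponential $f$. An existential $L_+$-sentence with parameters in $E$ that holds in $E^*$ holds in $E$, and hence in $K$. By compactness, the diagram of $E^*$ is consistent with the elementary diagram of $K$, the two sharing only the constants for $E$. So we may assume that $E^*\subseteq K'$ for some $K'\succeq K$.

Now $f$ is a partial left exponential of $K'$. By Proposition~\ref{full} again, it extends to a left exponential $g$ of some $K^*\succeq K'$. Then $\Exp_g$ extends $\Exp_f$, and so $\Log_g$ extends $\Log_f$. Thus $E^*_f\subseteq K^*_g$. By Lemma~\ref{total} both are models of $(T_e)_{convex}$, so the inclusion is elementary by Proposition~\ref{dl}. In the language $L_+$ we therefore have
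\[
E\preceq E^*\preceq K^*\qquad\text{and}\qquad E\subseteq K\preceq K^*,
\]
which gives $E\preceq K$.
\end{proof}

\section{Quantifier elimination, completeness and weak o-minimality}

\begin{theorem}\label{qe}
$\TOL$ eliminates quantifiers.
\end{theorem}

\begin{proof}
It suffices to show that two models $K_1,K_2$ with a common substructure $E$ are elementarily equivalent over $E$. As the extra symbols are definable, we need only consider $L_+$-formulas.

Since $T_{an^*}$ is universal, $E$ is a model of $T_{an}$. The ring $\OO_E=\OO_i\cap E$ is convex in $E$ and closed under $\exp$. Axioms E1--E3 pass to $E$, and so does E4, because $E$ is closed under $\log$. If $\OO_E\ne E$, then $E$ is a model of $\TO$, and Theorem~\ref{mc} gives $E\preceq K_1$ and $E\preceq K_2$.

Suppose that $\OO_E=E$. For $i=1,2$, use Proposition~\ref{full} to choose $K_i^*\succeq K_i$ with a left exponential $f_i$. Since $E$ is a field contained in $\OO_i$, we have $E^{>0}\subseteq U_i$. Hence $\Exp_{f_i}$ and $\Log_{f_i}$ agree on $E$ with $\exp$ and $\log$. So $(E,\exp,\log,E)$ is a common substructure of $(K_1^*)_{f_1}$ and $(K_2^*)_{f_2}$. By Lemma~\ref{total} and Proposition~\ref{dl}, these two structures are elementarily equivalent over $E$. Therefore so are $K_1$ and $K_2$.
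\end{proof}

\begin{theorem}\label{cw}
Every model of $\TO$ has an elementary extension whose exponential is the restriction to $\OO$ of the total exponential of a model of $(T_e)_{convex}$. Consequently, $\TO$ is complete and weakly o-minimal.
\end{theorem}

\begin{proof}
Given a model $K$, take $K^*\succeq K$ with a left exponential $f$. Lemma~\ref{total} gives the first assertion. An $L_+$-sentence holds in $K$ exactly when its translation holds in $K^*_f$, and this does not depend on $K$ because $(T_e)_{convex}$ is complete. A definable subset of $K$ is the intersection with $K$ of a set definable in $K^*_f$. The latter is a finite union of convex subsets of $K^*$, so the former is a finite union of convex subsets of $K$.
\end{proof}

This finishes the proof of the result stated in the introduction. The prime model found in \cite{AC} was not needed, but it is easily recovered. Let $P=\R_{an}\langle t\rangle$ be the model of $T_{an}$ which is the definable closure of an element $t>\R$. By o-minimality it is unique up to isomorphism. Let $V$ be the convex hull of $\R$ in $P$.

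\begin{corollary}
For $x\in V$ put $\exp x=\mathbf e(x/n)^n$, with any $n>|x|$. Then $(P,V,\exp)$ is a prime model of $\TO$.
\end{corollary}

\begin{proof}
Let $K$ be any model. It contains $\R_{an}$, since each real number is named by a closed term. Choose $t>\OO$ in $K$ and identify $P$ with its $L_{an}$-definable closure. By \cite{vdD}, a unary function definable in $\R_{an}$ is either eventually zero or asymptotic at $+\infty$ to $cx^q$, with $c\in\R^\times$ and $q\in\Q$. So each positive element of $P\setminus V$ exceeds a positive rational power of $t$, and therefore $\OO\cap P=V$.

By E1 and E2, the exponential of $K$ is given on $V$ by the stated formula. Hence that formula is well defined, $(P,V,\exp)\subseteq K$, and E1--E3 hold in $P$. For E4, let $1<y\in V$ and take $n$ with $y<2^n$. Since $P\models T_{an}$, we have $y^{1/n}=\mathbf e(x)$ for some $x\in P$ with $0<x<1$, and then $y=\exp(nx)$. Thus $(P,V,\exp)$ is a model that embeds in every model. The embeddings are elementary by Theorem~\ref{mc}.
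\end{proof}

\section{Final remark}

The elementary extension in Proposition~\ref{full} cannot be avoided. The field $\R((t^{\Q}))$, with the usual exponential on its ring of finite elements, is a model of $\TO$, and by Lemma~\ref{total} and \cite{KKS} it has no left exponential. On the other hand, Lemma~\ref{step} and Proposition~\ref{full} use neither $\exp$ nor the analytic functions. They hold, with the same proofs, for any expansion of a real closed field with a predicate for a proper convex subring.

\end{document}
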